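\documentclass[10pt,reqno]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
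\newcommand{\MMD}{\mathrm{MMD}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\trel}{\tau_{\mathrm{rel}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\title{A Bousquet Inequality for Markov Chains\\ in Kernel-Induced Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the maximum mean discrepancy (MMD) between the occupation measure of a Markov chain and its invariant measure. For a bounded feature map and an absolute $L^2$ spectral gap, we prove a high-probability inequality of the same form as Bousquet's inequality for independent samples. Its leading terms are the trace and the operator norm of the long-run covariance, with the optimal Gaussian constants. This improves the main theorem of Kachaiev, Brogat-Motte, Villa and Rosasco and removes its uniform MMD relaxation assumption. When that assumption holds, we reduce the linear correction to the geometric mean of the two relaxation times, and we show that this order is optimal. We also treat unbounded feature maps, non-stationary starts, and chains with only a singular-value gap. As an application, we obtain fast rates for kernel ridge regression from one trajectory without any contraction in the kernel geometry.
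\end{abstract}

\section{Introduction}

Consider a Markov chain $(X_t)_{t\ge0}$ on $\cX$ with kernel $P$ and invariant probability measure $\pi$. A trajectory of length $T$ estimates $\pi$ by the \emph{occupation measure}
\[
\wh\mu_T:=\frac1T\sum_{t=0}^{T-1}\delta_{X_t}.
\]
Given a feature map $\phi$ from $\cX$ to a Hilbert space $\cH$, we measure the error by the \emph{maximum mean discrepancy} \citep{gretton}
\[
\MMD_\phi(\wh\mu_T,\pi)=\Big\|\frac1T\sum_{t=0}^{T-1}\phi(X_t)-\pi\phi\Big\|_\cH .
\]

\medskip
Independent samples provide the benchmark. Let $\ol\Sigma$ be the covariance of $\phi$ under $\pi$, and let $\kappa:=\|\phi-\pi\phi\|_{L^\infty(\pi)}$. The inequality of \citet{bousquet} gives, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:iid}
\MMD_\phi(\wh\mu_T,\pi)\le
\sqrt{\frac{\Tr\ol\Sigma}{T}}
+\sqrt{\frac{2x}{T}\Big(\|\ol\Sigma\|+2\kappa\sqrt{\Tr\ol\Sigma/T}\Big)}
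+\frac{\kappa x}{3T}.
\end{equation}
At order $T^{-1/2}$, the confidence level multiplies only $\|\ol\Sigma\|$, which can be far smaller than the trace.

\medskip
For chains with an absolute spectral gap $1-\rho=1/\trel$, scalar Bernstein inequalities are classical \citep{lezaud,paulin,jiang}, and \citet{naor} prove dimension-free moment bounds in Hilbert space. The closest work to ours is \citet{kbvr}. In addition to the gap, they assume the uniform relaxation condition
\begin{equation}\label{eq:relax}
\sup_{x\in\cX}\MMD_\phi(P^n(x,\cdot),\pi)\le C\theta^n,\qquad n\ge0,
\end{equation}
with $\theta<1$. Write $\tau_\theta:=C/(1-\theta)$ and $L:=\log(4/\delta)$. Their Theorem~3.3 states that a stationary chain satisfies, with probability at least $1-\delta$,
\begin{equation}\label{eq:old}
\MMD_\phi(\wh\mu_T,\pi)\le
2\|\phi\|_{L^2(\pi)}\sqrt{\frac{\trel L}{T}}+\frac{12\,\tau_\theta\sqrt{\trel}\,L}{T}.
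\end{equation}

\paragraph{Contributions.}
Our main result extends \eqref{eq:iid} to every stationary chain with an absolute spectral gap, reversible or not. Let $\Gamma$ be the long-run covariance, that is, the covariance in the central limit theorem. Theorem~\ref{thm:main} gives, with probability at least $1-\delta$ and a universal constant $K$,
\[
\MMD_\phi(\wh\mu_T,\pi)\le
\sqrt{\frac{\Tr\Gamma}{T}}
+\sqrt{\frac{2L}{T}\Big(\|\Gamma\|+Kb\sqrt{\Tr\Gamma/T}\Big)}
+\frac{KbL}{T}.
\]
This improves \eqref{eq:old} in three ways.
\begin{enumerate}
\item Condition \eqref{eq:relax} is not needed. One can always take $b=\kappa\trel$.
\item The leading factor $2\|\phi\|_{L^2(\pi)}\sqrt{\trel L}$ becomes $\sqrt{\Tr\Gamma}+\sqrt{2L\|\Gamma\|}$. The constants $1$ and $\sqrt2$ are optimal.
\item If \eqref{eq:relax} holds, one can also take $b=C\sqrt{\trel/(1-\theta)}$. This gains a factor $\sqrt{1-\theta}$ over $\tau_\theta\sqrt{\trel}$. Proposition~\ref{prop:lower} gives a matching lower bound.
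\end{enumerate}

The proof rests on a Rosenthal inequality for unbounded feature maps, Theorem~\ref{thm:moment}, which strengthens the Hilbert-space bound of \citet{naor}. It holds under the weaker singular-value gap, and that gap is necessary for it. Finally, Theorem~\ref{thm:krr} shows that the learning rate of \citet{kbvr} holds without their Hilbert-scale assumption, and allows sub-Gaussian innovations and non-stationary starts. Unbounded features, unbounded innovations and more general starts are among the open questions listed in that paper.

\paragraph{Structure of the paper.}
Section~\ref{sec:background} introduces the two gaps and the long-run covariance. Section~\ref{sec:main} states the concentration results and compares them with earlier work. Section~\ref{sec:learning} treats regression. Complete proofs are in Appendix~\ref{app}.

\section{Background and preliminaries}\label{sec:background}

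\paragraph{Tools and notation.}
The space $\cX$ is Polish and $\cH$ is a real separable Hilbert space. We write $\|\cdot\|$ for the norm of $\cH$ and for the operator norm, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, and $\preceq$ for the order of quadratic forms. The norm of $L^p(\pi;\cH)$ is $\|\cdot\|_p$, and $L^p_0$ is the subspace of centered functions. For centered $f$, set
\[
S_T(f):=\sum_{t=0}^{T-1}f(X_t),\qquad \Cov(f):=\pi(f\otimes f).
\]
The law of the chain started from $\nu$ is $\PP_\nu$, and $\cF_t:=\sigma(X_0,\dots,X_t)$. For random variables, $\|\cdot\|_{L^p}$ is taken under $\PP_\pi$. We put $\Pi f:=\pi(f)\one$. The letter $K$ denotes universal constants, which may change from line to line.

\paragraph{Spectral gaps.}
Let $\rho$ be the norm of $P$ on $L_0^2(\pi)$. The chain has an \emph{absolute spectral gap} if $\rho<1$, and then $\trel:=(1-\rho)^{-1}$. Most of our arguments use only the following condition, studied by \citet{chatterjee} and \citet{huang}.

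\begin{assumption}[Singular-value gap]\label{ass:gap}
There is $\tau\in[1,\infty)$ such that $\|f\|_2\le\tau\|(I-P)f\|_2$ for all $f\in L^2_0(\pi)$.
\end{assumption}

An absolute gap implies this with $\tau=\trel$. The converse fails, since every finite irreducible chain satisfies Assumption~\ref{ass:gap}, even a periodic one.

\paragraph{Poisson equation.}
Under Assumption~\ref{ass:gap}, $I-P$ is injective on $L_0^2(\pi)$ and has closed range. The range is dense, because a Hilbert-space contraction and its adjoint have the same fixed vectors. Working coordinatewise, each $f\in L^2_0(\pi;\cH)$ therefore has a unique $u_f\in L_0^2(\pi;\cH)$ with $(I-P)u_f=f$. The martingale
\[
M_t(f):=\sum_{i=1}^t\big(u_f(X_i)-Pu_f(X_{i-1})\big)
\]
satisfies
\begin{equation}\label{eq:decomp}
M_t(f)-M_s(f)=\sum_{i=s}^{t-1}f(X_i)+u_f(X_t)-u_f(X_s),\qquad s\le t.
\end{equation}
The \emph{long-run covariance} of $f$ is
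\[
\Gamma(f):=\E_\pi[M_1(f)\otimes M_1(f)]=\Cov(u_f)-\Cov(Pu_f).
\]
By \eqref{eq:decomp}, it is the limit of $T^{-1}\E_\pi[S_T(f)\otimes S_T(f)]$. Since $M_1(f)$ is linear in $f$,
\begin{equation}\label{eq:seminorm}
\la v,\Gamma(f)v\ra^{1/2}\ \ (v\in\cH),\qquad \|\Gamma(f)\|^{1/2},\qquad (\Tr\Gamma(f))^{1/2}
\quad\text{are seminorms in }f.
\end{equation}
For a feature map $\phi\in L^2(\pi;\cH)$, we write throughout
\[
g:=\phi-\pi\phi,\quad u:=u_g,\quad \ol\Sigma:=\Cov(g),\quad \Gamma:=\Gamma(g),\quad
\kappa:=\|g\|_\infty,\quad U:=\|u\|_\infty .
\]
We exclude the trivial case $\kappa=0$ and allow $U=\infty$. Always $\kappa\le2U$. Under \eqref{eq:relax} we have $u=\sum_{n\ge0}P^ng$, so $\kappa\le C$ and $U\le\tau_\theta$.

Call a positive trace-class operator $A$ \emph{admissible} if $\Gamma\preceq A$ and $\Cov(u)\preceq\tau A$.

\begin{proposition}\label{prop:cov}
Under Assumption~\ref{ass:gap}, $\Gamma(f)\preceq2\tau\Cov(f)$ for all $f\in L^2_0(\pi;\cH)$, and $2\tau\ol\Sigma$ is admissible. If $\rho<1$ and $\tau=\trel$, then $\Gamma$ is admissible.
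\end{proposition}

\begin{proof}
After pairing with a vector, we may take $\cH=\R$. Then
\[
\Gamma(f)=\pi\big(f\,(u_f+Pu_f)\big)\le2\tau\|f\|_2^2,\qquad \|u\|_2^2\le\tau^2\|g\|_2^2 .
\]
If $\rho<1$, then $\Gamma=\|u\|_2^2-\|Pu\|_2^2\ge(1-\rho^2)\|u\|_2^2\ge\|u\|_2^2/\trel$.
\end{proof}

\section{Convergence of the occupation measure}\label{sec:main}

\subsection{Main result}

For $T\ge1$ and $\delta\in(0,1)$, put $L:=\log(4/\delta)$ and
\[
\cB_T(A,b):=\sqrt{\frac{\Tr A}{T}}+\sqrt{\frac{2L}{T}\Big(\|A\|+Kb\sqrt{\Tr A/T}\Big)},
\]
where $K$ is a sufficiently large universal constant.

\begin{theorem}[Bousquet inequality in MMD]\label{thm:main}
Let the chain be stationary with an absolute spectral gap, let $\kappa<\infty$, and set
\[
b:=\min\big\{\kappa\trel,\ \sqrt{\kappa U\trel}\big\}.
\]
For every $T\ge1$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\MMD_\phi(\wh\mu_T,\pi)\le\cB_T(\Gamma,b)+\frac{KbL}{T}.
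\]
On the same event, for all $\varepsilon\in(0,1]$,
\begin{equation}\label{eq:eps}
\MMD_\phi(\wh\mu_T,\pi)\le(1+\varepsilon)\sqrt{\frac{\Tr\Gamma}{T}}+\sqrt{\frac{2\|\Gamma\|L}{T}}+\frac{2KbL}{\varepsilon T}.
\end{equation}
\end{theorem}

\begin{proof}[Sketch of the proof]
We replace $S_T(g)$ by an average of overlapping martingale blocks. A Gaussian mixture bounds this average by the trace and the norm of a random covariance operator. That operator is an additive functional of a chain of windows, so Theorem~\ref{thm:moment} below shows that it is close to $T\Gamma$. If $u$ is large or unbounded, we first expand it in bounded pieces whose variances decay geometrically. See Appendices~\ref{app:mart} and~\ref{app:main}.
\end{proof}

\paragraph{Discussion.}
Proposition~\ref{prop:cov} gives $\|\Gamma\|\le\Tr\Gamma\le2\trel\|\phi\|_2^2$. Under \eqref{eq:relax},
\[
b\le\sqrt{C\tau_\theta\trel}=\sqrt{1-\theta}\;\tau_\theta\sqrt{\trel}.
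\]
Thus \eqref{eq:eps} implies \eqref{eq:old} up to a universal factor. We have not optimized $K$, so the explicit constants in \eqref{eq:old} can still be numerically better in some cases.

The gain in the leading term can be arbitrarily large, for two separate reasons. The ratio $\Tr\Gamma/\|\Gamma\|$ may be large, in which case we gain up to $\sqrt L$. The features may also decorrelate much faster than the slowest mode of $P$, in which case $\Gamma$ is much smaller than $\trel\ol\Sigma$.

\begin{example}[A chain without uniform relaxation]
Let $X_{t+1}=\rho X_t+\sqrt{1-\rho^2}\,\xi_{t+1}$, with $0<\rho<1$ and independent standard Gaussian $\xi_t$. The absolute gap is $1-\rho$. Let $\phi$ be the feature map of a Gaussian kernel. For fixed $n$ we have $\la P^n\phi(x),\pi\phi\ra\to0$ as $x\to\infty$. The supremum in \eqref{eq:relax} is therefore at least $\|\pi\phi\|>0$ for all $n$. So \eqref{eq:old} does not apply, while Theorem~\ref{thm:main} does.
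\end{example}

\subsection{Extensions}

\paragraph{Unbounded feature maps.}
A moment of the feature map controls the same moment of the discrepancy.

\begin{theorem}[Rosenthal inequality in MMD]\label{thm:moment}
Let the chain be stationary and satisfy Assumption~\ref{ass:gap}. For every $p\in[2,\infty)$, $\phi\in L^p(\pi;\cH)$ and $T\ge1$,
\[
\big\|\MMD_\phi(\wh\mu_T,\pi)\big\|_{L^p}\le
K\bigg[\sqrt{\frac{\tau\Tr\ol\Sigma}{T}}+\sqrt{\frac{p\tau\|\ol\Sigma\|}{T}}
+\Big(\frac{p\tau}{T}\Big)^{1-1/p}\|g\|_p\bigg].
\]
\end{theorem}

\begin{proof}[Sketch of the proof]
At an independent geometric time, the moments of a real sum solve a triangular system of resolvent equations. We estimate its solution in a scale of $L^r$ norms and return to a fixed time by stationarity. A Gaussian projection gives the vector case. See Appendix~\ref{app:moment}.
\end{proof}

\begin{remark}[The gap is necessary]
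Suppose $\|S_T(f)\|_{L^2}\le\sqrt{cT}\|f\|_2$ for all $T$ and all $f\in L_0^2(\pi)$. Conditioning on $X_0$ and using $\|f-P^tf\|_2\le t\|(I-P)f\|_2$ gives
\[
T\|f\|_2\le\sqrt{cT}\|f\|_2+\tfrac12T(T-1)\|(I-P)f\|_2 .
\]
With $T=\lceil4c\rceil$ we get $\|f\|_2\le4c\|(I-P)f\|_2$. Compare \citet[Theorem~1.2]{chatterjee}.
\end{remark}

\paragraph{Non-stationary starts and weaker gaps.}
We allow the following initial laws.

\begin{assumption}[Initial law]\label{ass:init}
We have $X_0\sim\nu\ll\pi$, and $D_\nu:=\|d\nu/d\pi\|_{q/(q-1)}$ is finite for some $q\in[1,\infty)$. We write $L':=q\log(4D_\nu/\delta)$.
\end{assumption}

Note that $D_\nu\ge1$ and $L'\ge L>1$. For $\nu=\pi$ we take $q=1$, so that $L'=L$.

\begin{theorem}\label{thm:general}
Let Assumptions~\ref{ass:gap} and~\ref{ass:init} hold, and let $\kappa<\infty$. For every $T\ge1$ and $\delta\in(0,1)$, each of the following bounds holds with probability at least $1-\delta$.
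\begin{enumerate}
\item[\textup{(i)}] If $U<\infty$ and $b_U:=U+\sqrt{\kappa U\tau}$, then
\[
\MMD_\phi(\wh\mu_T,\pi)\le\cB_T(\Gamma,b_U)+\frac{Kb_U\sqrt{LL'}}{T}.
\]
\item[\textup{(ii)}] If $A$ is admissible, then
\[
\MMD_\phi(\wh\mu_T,\pi)\le\cB_T(A,\kappa\tau)+\frac{K\kappa\tau L'}{T}.
\]
\end{enumerate}
\end{theorem}

The initial law affects only the last term. Under \eqref{eq:relax} we have $b_U\le2\tau_\theta\sqrt\tau$, so (i) also contains the non-stationary bound of \citet[Theorem~3.6]{kbvr} up to a universal factor. A burn-in of length $t_0$ amounts to replacing $\nu$ by $\nu P^{t_0}$.

\paragraph{Comparison with related results.}
For finite chains with an absolute gap, \citet{naor} bound the $L^p$ norm of the discrepancy by $K\sqrt{p\trel/T}\,\|\phi\|_p$. This is nontrivial only for $T\ge p\trel$, where it follows from Theorem~\ref{thm:moment}. Our leading terms involve only second moments. For bounded real functions, Bernstein-type inequalities under Assumption~\ref{ass:gap} are due to \citet{huang} and, by resolvent estimates, to \citet{zhu}. We claim no novelty for the scalar tail bound that follows from Theorem~\ref{thm:moment}.

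The long-run variance appears in the scalar bounds of \citet{paulin} for reversible chains. Under geometric ergodicity, \citet{adamczak} treats empirical processes by regeneration, with a factor $\log T$ and constants that depend on the regeneration times. \citet{wolfer} give variance-aware MMD bounds under $\varphi$- and $\beta$-mixing.

For uniformly ergodic chains, \citet{durmus} obtain a vector bound with a constant multiple of $\sqrt{L\Tr\Gamma/T}$ as leading term and a remainder of order $(\tmix/T)^{3/4}$. The matrix bounds of \citet{peng} have a remainder of order $\tmix/T$ and a logarithm of the dimension. For vectors, their variance parameter is again the trace. Theorem~\ref{thm:general}(i) covers these chains too. Indeed, if $\|P^n-\Pi\|_{\infty\to\infty}\le2\cdot4^{-\lfloor n/\tmix\rfloor}$, then $U\le3\kappa\tmix$, and interpolation with $L^1$ allows $\tau=4\tmix$. Hence $b_U\le7\kappa\tmix$.

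To our knowledge, a dimension-free bound with leading term $(\sqrt{\Tr\Gamma}+\sqrt{2L\|\Gamma\|})/\sqrt T$ was not previously available under a spectral gap.

\subsection{Optimality}

The constants $1$ and $\sqrt2$ in $\cB_T$ cannot be lowered, even for independent samples. By the central limit theorem, $\sqrt T\,\MMD_\phi(\wh\mu_T,\pi)$ converges in law to the norm of a centered Gaussian vector with covariance $\Gamma$. For the first constant, take $\Gamma=I_d/d$ and let $d\to\infty$. For the second, take $d=1$ and let $\delta\to0$. The next result concerns the scale $b$.

\begin{proposition}\label{prop:lower}
There is a universal $c\in(0,1)$ with the following property. Let $n\ge2$ and $\ell\ge1$ be integers, and let $s\in[1,n]$. There are a stationary reversible three-state chain and a real feature map such that $\trel=n$, $\kappa=1$, $\Gamma\le2se^{-\ell}$, condition \eqref{eq:relax} holds with $C=1$ and $\theta=1-1/s$, and
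\[
\PP_\pi\Big\{\MMD_\phi(\wh\mu_T,\pi)\ge\frac{c\,\ell\sqrt{ns}}{T}\Big\}\ge c^{\ell}
\qquad\text{for }T=\ell n.
\]
\end{proposition}

Fix $n$ and $s$. Suppose a bound $K_0\sqrt{L\Tr\Gamma/T}+b_0L/T$ holds for all these chains, with $K_0$ and $b_0$ depending only on $n$ and $s$. Take $\delta=c^\ell/2$, so that $L\le K\ell$. The first term is then at most $KK_0e^{-\ell/2}\ell\sqrt{ns}/T$. Letting $\ell\to\infty$ forces
\[
b_0\ge K^{-1}\sqrt{ns}=K^{-1}C\sqrt{\trel/(1-\theta)} .
\]
The choice $s=n$ gives $b_0\ge\kappa\trel/K$. So both expressions in the definition of $b$ have the correct order in the worst case.

\section{Application to learning from a trajectory}\label{sec:learning}

Let $\cX\subseteq\R$ and $\sup_x\|\phi(x)\|\le\kappa_0$. We estimate $f_\star(x):=\int x'\,P(x,dx')$ by kernel ridge regression:
\[
\wh f_\lambda:=\la\wh w_\lambda,\phi(\cdot)\ra,\qquad
\wh w_\lambda:=\big(\wh\mu_T(\phi\otimes\phi)+\lambda I\big)^{-1}\frac1T\sum_{t=0}^{T-1}X_{t+1}\phi(X_t).
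\]
Put $\Sigma:=\pi(\phi\otimes\phi)$, $\Sigma_\lambda:=\Sigma+\lambda I$ and $\cN(\lambda):=\Tr(\Sigma\Sigma_\lambda^{-1})$.

\begin{assumption}[Learning problem]\label{ass:learn}
(i) There is $\sigma_\star>0$ such that $\int e^{y(x'-f_\star(x))}P(x,dx')\le e^{y^2\sigma_\star^2/2}$ for all $x\in\cX$ and $y\in\R$.
(ii) We have $f_\star=\la w_\star,\phi(\cdot)\ra$ $\pi$-a.e., where $w_\star=\Sigma^{r-1/2}g_\star$, $r\in[1/2,1]$ and $g_\star\in\cH$.
\end{assumption}

\begin{theorem}\label{thm:krr}
Let Assumptions~\ref{ass:gap}, \ref{ass:init} and~\ref{ass:learn} hold, and let $\lambda>0$ and $\delta\in(0,1)$. If
\begin{equation}\label{eq:burn}
T\ge K\tau\kappa_0^2\,\frac{\cN(\lambda)+L'}{\lambda},
\end{equation}
then, with probability at least $1-\delta$,
\[
\|\wh f_\lambda-f_\star\|_2\le2\lambda^r\|g_\star\|+2\sigma_\star\frac{\sqrt{2\cN(\lambda)+1}+\sqrt{3L}}{\sqrt T}.
\]
\end{theorem}

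\paragraph{Discussion.}
Suppose $\cN(\lambda)=O(\lambda^{-\gamma})$ with $\gamma\in(0,1)$, and take $\lambda=c_0T^{-1/(2r+\gamma)}$. Then \eqref{eq:burn} holds for large $T$, provided $c_0$ is large enough when $r=1/2$. The excess risk $\|\wh f_\lambda-f_\star\|_2^2$ is $O(T^{-2r/(2r+\gamma)})$. This is the rate of \citet[Theorem~4.4]{kbvr}, whose assumptions imply ours by Hoeffding's lemma. For bounded innovations, their finite-sample bound has the conditional variance in its leading term, whereas ours has $\sigma_\star^2$.

\section{Conclusion}

An absolute spectral gap gives MMD concentration of the same form as for independent data, with $\Gamma$ in place of $\ol\Sigma$. Uniform relaxation in the kernel geometry only lowers the scale of the correction terms, from $\kappa\trel$ to $\sqrt{\kappa U\trel}$, and this scale is optimal. Finding a small numerical value for $K$ remains open.

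\appendix
\section{Proofs}\label{app}

Assumption~\ref{ass:gap} is in force throughout. Since $\PP_\nu\ll\PP_\pi$, relations that hold $\pi$-a.e.\ hold almost surely along the trajectory. We use bounded versions of essentially bounded functions.

\subsection{Auxiliary results}

\paragraph{Resolvents.}
For $\eta>0$, define
\[
R_\eta:=(\eta I+I-P)^{-1}=\sum_{n\ge0}(1+\eta)^{-n-1}P^n,\qquad \ol R_\eta:=R_\eta(I-\Pi).
\]
Then $R_\eta=\eta^{-1}\Pi+\ol R_\eta$. Set $\eta_0:=1/(2\tau)$ and $Q:=\eta_0R_{\eta_0}$. This is a Markov operator that preserves $\pi$, commutes with $P$, and satisfies
\begin{equation}\label{eq:Q}
I-Q=2\tau(I-P)Q .
\end{equation}
Its powers turn the singular-value gap into geometric decay. Iterated time averages serve the same purpose in \citet{eberle}.

\begin{lemma}\label{lem:res}
\textup{(i)} On $L_0^2(\pi)$ we have $\|Q\|\le1/2$ and $\|I-Q\|\le1$.

\textup{(ii)} Let $1<r<\infty$ and $\bar r:=\max\{r,r/(r-1)\}$. For every $\eta>0$, the norm of $\ol R_\eta$ on $L^r(\pi)$ is at most $3\tau\bar r$.
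\end{lemma}

\begin{proof}
Let $f\in L^2_0(\pi)$. Since $P$ is a contraction, \eqref{eq:Q} shows that $Qf$ and $(I-Q)f$ have nonnegative inner product. Hence $\|f\|_2^2\ge\|Qf\|_2^2+\|(I-Q)f\|_2^2$. By \eqref{eq:Q} and Assumption~\ref{ass:gap}, $\|(I-Q)f\|_2\ge2\|Qf\|_2$. This proves (i).

The operator $Q^n(I-\Pi)$ has norm at most $2^{-n}$ on $L^2$, and at most $2$ on $L^1$ and $L^\infty$, also over the complex scalars. By the Riesz--Thorin theorem, its norm on $L^r$ is at most $2\cdot2^{-2n/\bar r}$. For $\eta\le\eta_0$, the resolvent identity gives $R_\eta=2\tau\sum_{n\ge1}(1-\eta/\eta_0)^{n-1}Q^n$. Therefore
\[
\|\ol R_\eta\|_{r\to r}\le4\tau\sum_{n\ge1}2^{-2n/\bar r}\le\frac{2\tau\bar r}{\log2}\le3\tau\bar r.
\]
For $\eta>\eta_0$, the norm is at most $2/\eta\le4\tau\le3\tau\bar r$.
\end{proof}

\paragraph{Windows.}
For $m\ge1$, the windows $Z_s:=(X_s,\dots,X_{s+m})$ form a Markov chain. Let $\wh P$ be its kernel and $\wh\pi$ the law of $Z_0$ under $\PP_\pi$.

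\begin{lemma}\label{lem:window}
The window chain satisfies Assumption~\ref{ass:gap} with $m+\tau$ in place of $\tau$. It inherits Assumption~\ref{ass:init} with the same $q$ and $D_\nu$.
\end{lemma}

\begin{proof}
The map $(Jh)(z_0,\dots,z_m):=h(z_m)$ is an isometry from $L^2(\pi)$ into $L^2(\wh\pi)$, and $\wh PJ=JP$. Let $H\in L^2_0(\wh\pi)$ and $h(x):=\E_xH(Z_0)$. Then $\pi h=0$ and $\wh P^mH=Jh$, so
\[
\|\wh P^mH\|_2=\|h\|_2\le\tau\|(I-P)h\|_2=\tau\|\wh P^m(I-\wh P)H\|_2\le\tau\|(I-\wh P)H\|_2 .
\]
Adding $\|H-\wh P^mH\|_2\le m\|(I-\wh P)H\|_2$ proves the first claim. For the second, the density of $Z_0$ with respect to $\wh\pi$ is $(d\nu/d\pi)(z_0)$.
\end{proof}

\paragraph{Martingales.}
We use the inequality $e^{x-x^2/6}\le1+x+x^2/3$, $x\in\R$, of \citet{delyon}. To check it, note that $\log(1+x+x^2/3)-x+x^2/6$ vanishes at $0$ and has derivative $x^3/(9+9x+3x^2)$. Thus a real square-integrable $\xi$ with $\E[\xi\mid\cF]=0$ satisfies
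\begin{equation}\label{eq:delyon}
\E\Big[\exp\Big(\xi-\tfrac16\xi^2-\tfrac13\E[\xi^2\mid\cF]\Big)\,\Big|\,\cF\Big]\le1 .
\end{equation}
The next lemma is the method of mixtures \citep{pena,abbasi}. See \citet{janz} for related martingale bounds in terms of trace and operator norm.

\begin{lemma}\label{lem:mix}
Let $Y$ be a random vector in $\cH$ and $W$ a random positive trace-class operator such that
\begin{equation}\label{eq:pair}
\E\exp\big(\la v,Y\ra-\tfrac12\la v,Wv\ra\big)\le1\qquad\text{for all }v\in\cH .
\end{equation}
Then, for all numbers $w_1,w_\infty,L>0$,
\[
\PP\big\{\|Y\|>\sqrt{w_1}+\sqrt{2Lw_\infty},\ \Tr W\le w_1,\ \|W\|\le w_\infty\big\}\le e^{-L}.
\]
\end{lemma}

\begin{proof}
Assume first that $\dim\cH<\infty$. Integrating \eqref{eq:pair} against the centered Gaussian law with covariance $\alpha^{-1}I$ gives
\[
\E\Big[\det(I+W/\alpha)^{-1/2}\exp\big(\tfrac12\la Y,(W+\alpha I)^{-1}Y\ra\big)\Big]\le1 .
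\]
When $\Tr W\le w_1$ and $\|W\|\le w_\infty$, the integrand is at least
\[
\exp\Big(\frac{\|Y\|^2}{2(w_\infty+\alpha)}-\frac{w_1}{2\alpha}\Big).
\]
This exceeds $e^L$ if $\|Y\|^2>(w_\infty+\alpha)(w_1/\alpha+2L)$. For $\alpha=\sqrt{w_1w_\infty/(2L)}$, the threshold equals $(\sqrt{w_1}+\sqrt{2Lw_\infty})^2$, and Markov's inequality gives the claim.

In general, take finite-rank orthogonal projections $E_n\uparrow I$. The pair $(E_nY,E_nWE_n)$ satisfies \eqref{eq:pair}, and compression increases neither trace nor norm. So the claim holds with $\|E_nY\|$ in place of $\|Y\|$. These events increase to the stated one.
\end{proof}

\subsection{The moment inequality}\label{app:moment}

\begin{proof}[Proof of Theorem~\ref{thm:moment}]
We first prove, for real $f\in L^p_0(\pi)$, that
\begin{equation}\label{eq:scalar}
\|S_T(f)\|_{L^p}\le Kp\tau\max\big\{\|f\|_{L^2(\omega)},\|f\|_{L^p(\omega)}\big\},
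\qquad \omega:=\frac{T}{p\tau}\,\pi .
\end{equation}
The sliding H\"older exponents in Step~2 and the embedding in Step~5 follow ideas of \citet{naor}. Splitting off $\Pi$ is the usual device of the perturbation method \citep{lezaud}.

\smallskip\noindent\emph{Step 1: a geometric time.}
Let $p$ be an even integer. By density, we may assume that $f$ is bounded. Set $\eta:=p/T$. Let $N$ be independent of the chain, with $\PP\{N=n\}=\eta(1+\eta)^{-n-1}$ for $n\ge0$. Define
\[
h_k(x):=\frac{\E_xS_N(f)^k}{k!},\qquad F_jh:=\frac{f^j}{j!}\,Ph .
\]
Each $h_k$ is bounded, and $h_0=\one$. For $k\ge1$, conditioning on the first step gives $(1+\eta)h_k=\sum_{j=0}^kF_jh_{k-j}$. Equivalently, $h_k=R_\eta\sum_{j=1}^kF_jh_{k-j}$. Iterating,
\[
h_p=\sum_{j_1+\dots+j_n=p}R_\eta F_{j_n}\cdots R_\eta F_{j_1}\one .
\]
Here and below, sums run over compositions into any number of positive parts. Integrate against $\pi$, using $\pi R_\eta=\eta^{-1}\pi$, and write each remaining $R_\eta$ as $\eta^{-1}\Pi+\ol R_\eta$. The product factorizes at every $\Pi$, so
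\begin{equation}\label{eq:renewal}
\pi(h_p)=\sum_{k_1+\dots+k_l=p}\ \prod_{i=1}^l\frac{c_{k_i}}{\eta},\qquad
c_k:=\sum_{j_1+\dots+j_n=k}\pi\big(F_{j_n}\ol R_\eta F_{j_{n-1}}\cdots\ol R_\eta F_{j_1}\one\big).
\end{equation}
Note that $c_1=\pi f=0$.

\smallskip\noindent\emph{Step 2: the coefficients.}
Fix $2\le k\le p$. For $i+j\le k$, H\"older's inequality shows that $F_j$ maps $L^{k/i}$ to $L^{k/(i+j)}$ with norm at most $\|f\|_k^j$. We read $L^{k/0}$ as $L^\infty$. A composition of $k$ is determined by its set of proper partial sums, an arbitrary subset of $\{1,\dots,k-1\}$. At the partial sum $i$, the operator $\ol R_\eta$ acts on $L^{k/i}$. Lemma~\ref{lem:res}(ii) therefore gives
\[
|c_k|\le\|f\|_k^k\prod_{i=1}^{k-1}\Big(1+\frac{3\tau k}{\min\{i,k-i\}}\Big)
\le\|f\|_k^k\prod_{i=1}^{k-1}\frac{4\tau k^2}{i(k-i)}
\le(30\tau)^{k-1}\|f\|_k^k .
\]
The last step uses $k^{k-1}/(k-1)!\le e^{k-1}$ and $4e^2<30$.

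Let $\Lambda$ be the maximum in \eqref{eq:scalar}. Since $\omega=\pi/(\eta\tau)$ and $\|f\|_{L^k(\omega)}\le\Lambda$, we have $|c_k|/\eta\le(30\tau\Lambda)^k$. There are at most $2^p$ compositions of $p$, so \eqref{eq:renewal} yields
\[
\E_\pi S_N(f)^p\le p!\,(60\tau\Lambda)^p .
\]

\smallskip\noindent\emph{Step 3: a fixed time.}
Write $S_n=S_n(f)$. For $0\le n\le T$, stationarity gives $\E_\pi S_T^p\le2^{p-1}(\E_\pi S_n^p+\E_\pi S_{T-n}^p)$. For the same $n$,
\[
\PP\{N=n\}\ge\frac{p}{T+p}\,e^{-p}\ge\frac{e^{-p}}{T+1}.
\]
Averaging over $n$, we obtain
\[
\E_\pi S_T^p\le\frac{2^p}{T+1}\sum_{n=0}^T\E_\pi S_n^p\le(2e)^p\,\E_\pi S_N^p\le(120e\,p\tau\Lambda)^p .
\]
This is \eqref{eq:scalar} for even $p$.

\smallskip\noindent\emph{Step 4: real exponents.}
For $p\ge2$, choose even integers $p_0\le p<p_1=p_0+2$, and keep $\omega=T\pi/(p\tau)$. Both integers lie in $[p/2,2p]$, and centering at most doubles each norm. Hence, for $r\in\{p_0,p_1\}$ and $h\in L^r(\pi)$,
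\begin{equation}\label{eq:endpoints}
\|S_T(h-\pi h)\|_{L^r}\le Kp\tau\max\big\{\|h\|_{L^2(\omega)},\|h\|_{L^r(\omega)}\big\}.
\end{equation}
Let $y:=\|f\|_{L^2(\omega)}$ and $E:=\{|f|>y\}$, so that $\omega(E)\le1$. For $h=f\one_{E^c}$ and $r=p_1$, the maximum in \eqref{eq:endpoints} is at most $y$. For $h$ supported on $E$, the maximum equals $\|h\|_{L^r(\omega)}$. On such functions, Riesz--Thorin gives $\|S_T(h-\pi h)\|_{L^p}\le Kp\tau\|h\|_{L^p(\omega)}$. Take $h=f\one_E$ and add the two parts to obtain \eqref{eq:scalar}.

\smallskip\noindent\emph{Step 5: vector values.}
By monotone convergence, we may assume $\dim\cH<\infty$. Let $\zeta$ be a standard Gaussian vector in $\cH$, independent of the chain. Let $\gamma_p\ge\sqrt p/K$ be the $L^p$ norm of a standard real Gaussian, so that $\E|\la\zeta,v\ra|^p=\gamma_p^p\|v\|^p$. Apply \eqref{eq:scalar} to $f=\la\zeta,g\ra$ and take $L^p$ norms in $\zeta$:
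\[
\gamma_p\|S_T(g)\|_{L^p}\le K\sqrt{p\tau T}\,\big(\E\|\ol\Sigma^{1/2}\zeta\|^p\big)^{1/p}
+K(p\tau)^{1-1/p}T^{1/p}\gamma_p\|g\|_p .
\]
Gaussian concentration for Lipschitz functions \citep[Theorem~5.6]{blm} gives
\[
\big(\E\|\ol\Sigma^{1/2}\zeta\|^p\big)^{1/p}\le(\Tr\ol\Sigma)^{1/2}+K(p\|\ol\Sigma\|)^{1/2}.
\]
Divide by $\gamma_pT$.
\end{proof}

From now on, Assumption~\ref{ass:init} holds. H\"older's inequality gives $\PP_\nu(E)\le D_\nu\PP_\pi(E)^{1/q}$ for every event $E$. By Markov's inequality, each nonnegative functional $F$ of the path therefore satisfies
\begin{equation}\label{eq:change}
\PP_\nu\big\{F>e\|F\|_{L^{2L'}}\big\}\le D_\nu e^{-2L'/q}\le\delta/16 .
\end{equation}

\begin{corollary}\label{cor:rough}
If $f\in L^2_0(\pi;\cH)$ is bounded, then with $\PP_\nu$-probability at least $1-\delta/16$,
\[
\|S_T(f)\|\le K\Big(\sqrt{\tau T}\,\|f\|_2+\sqrt{\tau TL'\|\Cov(f)\|}+\tau\|f\|_\infty L'\Big).
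\]
\end{corollary}

\begin{proof}
Combine \eqref{eq:change} with Theorem~\ref{thm:moment} for $p=2L'$. We have $\Tr\Cov(f)=\|f\|_2^2$ and
\[
(p\tau)^{1-1/p}T^{1/p}\|f\|_p
\le p^{1/p}\big(p\tau\|f\|_\infty\big)^{1-2/p}\big(\sqrt{\tau T}\|f\|_2\big)^{2/p}
\le2p\tau\|f\|_\infty+2\sqrt{\tau T}\|f\|_2.\qedhere
\]
\end{proof}

\subsection{Overlapping martingale blocks}\label{app:mart}

We now apply Corollary~\ref{cor:rough} to a quadratic variation. This general strategy is used by \citet{durmus} and \citet{kbvr}, and with blocks by \citet{peng}. Here the blocks overlap and the quadratic variation is controlled in Hilbert--Schmidt norm.

\begin{proposition}\label{prop:blocks}
Let $m,k\ge1$ be integers and $A$ a positive trace-class operator. Let $g_1,\dots,g_k\in L^2_0(\pi;\cH)$ and $G:=\sum_jg_j$ satisfy
\begin{equation}\label{eq:pieces}
\|G\|_\infty\le2\kappa,\qquad\|g_j\|_\infty\le2\kappa,\qquad\|u_{g_j}\|_\infty\le2m\kappa,\qquad\Gamma(g_j)\preceq18\cdot4^{-j}A .
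\end{equation}
Set $\beta:=\kappa\sqrt{m(m+\tau)}$, $a:=\sqrt{T\Tr A}$ and $\sigma:=\sqrt{T\|A\|}$. With $\PP_\nu$-probability at least $1-\delta/2$,
\[
\|S_T(G)\|\le\sqrt{w_1}+\sqrt{2Lw_\infty}+e\big(4m\kappa+2\|u_G\|_{2L'}\big),
\]
where, for a universal constant $K_1\ge1$,
\begin{align*}
w_1&:=T\Tr\Gamma(G)+K_1\big(\beta a\sqrt{L'}+k^2\beta^2L'\big),\\
w_\infty&:=T\|\Gamma(G)\|+K_1\big(\beta a+\beta\sigma\sqrt{L'}+k^2\beta^2L'\big).
\end{align*}
\end{proposition}

\begin{proof}
\emph{Step 1: an exponential inequality.}
Let $Y_s:=M_{s+m}(G)-M_s(G)$. It is a function of $Z_s$, and $\E[Y_s\otimes Y_s\mid\cF_s]$ is a function of $X_s$. So
\[
\Psi(Z_s):=\frac1{3m}Y_s\otimes Y_s+\frac2{3m}\E[Y_s\otimes Y_s\mid\cF_s]
\]
defines a map $\Psi$ from windows to positive trace-class operators. Orthogonality of martingale increments gives $\wh\pi(\Psi)=\Gamma(G)$. Put
\[
\ol Y:=\frac1m\sum_{s=0}^{T-1}Y_s,\qquad W:=\sum_{s=0}^{T-1}\Psi(Z_s).
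\]
Fix $v\in\cH$ and let $\xi_s:=\la v,Y_s\ra-\frac m2\la v,\Psi(Z_s)v\ra$. This variable is $\cF_{s+m}$-measurable, and $\E[e^{\xi_s}\mid\cF_s]\le1$ by \eqref{eq:delyon}. By convexity and successive conditioning within each residue class,
\[
\E_\nu\exp\Big(\frac1m\sum_{s<T}\xi_s\Big)\le\frac1m\sum_{i=0}^{m-1}\E_\nu\exp\Big(\sum_{s<T,\ s\equiv i\,(\mathrm{mod}\,m)}\xi_s\Big)\le1 .
\]
Thus $(\ol Y,W)$ satisfies \eqref{eq:pair}.

\smallskip\noindent\emph{Step 2: the size of $\Psi$.}
Write $Y_0=\sum_jY^{(j)}$ with $Y^{(j)}:=M_m(g_j)$. By \eqref{eq:decomp} and \eqref{eq:pieces}, $\|Y^{(j)}\|\le6m\kappa$. Hence
\begin{equation}\label{eq:psisup}
\|\Psi\|_\HS\le\Tr\Psi\le36k^2m\kappa^2 .
\end{equation}
Let $B$ be bounded and self-adjoint. Since $\E_\pi[Y^{(j)}\otimes Y^{(j)}]=m\Gamma(g_j)$, we have for $i\le j$
\[
\big\|\la Y^{(i)},BY^{(j)}\ra\big\|_{L^2}\le6m\kappa\sqrt{m\Tr(B\Gamma(g_j)B)}
\le26\cdot2^{-j}m^{3/2}\kappa\sqrt{\Tr(BAB)} .
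\]
The left side is symmetric in $i$ and $j$, and $\sum_{i,j\ge1}2^{-\max\{i,j\}}=3$. Conditional expectation contracts $L^2$, so
\begin{equation}\label{eq:psivar}
\|\Tr(B\Psi)\|_{L^2(\wh\pi)}\le78\,\kappa\sqrt{m\Tr(BAB)} .
\end{equation}
This bound does not depend on $k$.

\smallskip\noindent\emph{Step 3: concentration of $W$.}
By Lemma~\ref{lem:window}, Corollary~\ref{cor:rough} applies to the window chain with $m+\tau$ in place of $\tau$. Recall that $(m+\tau)m\kappa^2=\beta^2$.

Apply it first to $f=\Tr\Psi-\Tr\Gamma(G)$. By \eqref{eq:psivar} with $B=I$, we have $\|f\|_2^2\le Km\kappa^2\Tr A$. By \eqref{eq:psisup}, $\|f\|_\infty\le72k^2m\kappa^2$. For $K_1$ large enough, it follows that $\PP_\nu\{\Tr W>w_1\}\le\delta/16$.

Apply it next to $f=\Psi-\Gamma(G)$, in the Hilbert space of self-adjoint Hilbert--Schmidt operators. The same bounds on $\|f\|_2$ and $\|f\|_\infty$ hold, because $\|\Psi\|_\HS\le\Tr\Psi$. Moreover, $\Tr(BAB)\le\|A\|\,\|B\|_\HS^2$, so \eqref{eq:psivar} gives $\|\Cov(f)\|\le Km\kappa^2\|A\|$. With probability at least $1-\delta/16$, therefore,
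\[
\|W-T\Gamma(G)\|_\HS\le K_1\big(\beta a+\beta\sigma\sqrt{L'}+k^2\beta^2L'\big),
\]
and in particular $\|W\|\le w_\infty$. Lemma~\ref{lem:mix} now shows that $\|\ol Y\|\le\sqrt{w_1}+\sqrt{2Lw_\infty}$, except with probability $\delta/4+\delta/8$.

\smallskip\noindent\emph{Step 4: boundary terms.}
Telescoping gives $\ol Y=\frac1m\sum_{i=0}^{m-1}(M_{T+i}(G)-M_i(G))$. By \eqref{eq:decomp} and $\|G\|_\infty\le2\kappa$,
\[
\|M_{T+i}(G)-M_i(G)-S_T(G)\|\le4m\kappa+\|u_G(X_{T+i})\|+\|u_G(X_i)\| .
\]
So $\|\ol Y-S_T(G)\|_{L^{2L'}}\le4m\kappa+2\|u_G\|_{2L'}$, and we apply \eqref{eq:change}. The total failure probability is at most $7\delta/16$.
\end{proof}

\subsection{The occupation measure bounds}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(i)}]
Apply Proposition~\ref{prop:blocks} with $k=1$, $g_1=g$, $A=\Gamma$ and $m=\lceil U/\kappa\rceil$. Since $U/\kappa\ge1/2$, we have $m\le2U/\kappa$, and hence $\beta\le2b_U$. Also $4m\kappa+2U\le6\beta$. Completing squares gives
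\[
\sqrt{w_1}\le a+K\beta\sqrt{L'},\qquad
\sqrt{w_\infty}\le\sqrt{\sigma^2+K_1\beta a}+K\beta\sqrt{L'} .
\]
Thus $\|S_T(g)\|\le a+\sqrt{2L(\sigma^2+K_1\beta a)}+K\beta\sqrt{LL'}$. Divide by $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(ii)}]
We iterate the resolvent approximation of \citet{kv}. Take $m=\lceil\tau\rceil$, and define $\beta,a,\sigma$ as in Proposition~\ref{prop:blocks}. Then $\kappa\tau\le\beta\le3\kappa\tau$.

\smallskip\noindent\emph{Step 1: the pieces.}
For $j\ge1$, \eqref{eq:Q} gives $Q^jg=(2\tau)^{-1}(I-Q)Q^{j-1}u$. Lemma~\ref{lem:res}(i), admissibility and Proposition~\ref{prop:cov} imply
\begin{equation}\label{eq:decay}
\Cov(Q^jg)\preceq4^{-j}\tau^{-2}\Cov(u)\preceq4^{-j}A/\tau,\qquad \Gamma(Q^jg)\preceq2\cdot4^{-j}A .
\end{equation}
The last bound also holds for $j=0$, since $\Gamma\preceq A$. For an integer $k$ chosen below, set
\[
g_j:=Q^{j-1}g-Q^jg,\qquad G:=\sum_{j=1}^kg_j=g-Q^kg .
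\]
By \eqref{eq:Q}, $u_{g_j}=2\tau Q^jg$. Since $Q$ is Markov, the three uniform bounds in \eqref{eq:pieces} hold. By \eqref{eq:seminorm} and \eqref{eq:decay},
\[
\Gamma(g_j)\preceq2\,(2^{-j+1}+2^{-j})^2A=18\cdot4^{-j}A .
\]
So Proposition~\ref{prop:blocks} applies. For $p\ge2$ we have $\|Q^jg\|_p^p\le\kappa^{p-2}\|Q^jg\|_2^2\le4^{-j}\kappa^p$. Hence
\[
\|u_G\|_p\le2\tau\kappa\sum_{j\ge1}2^{-2j/p}\le2p\tau\kappa .
\]
The boundary term in the proposition is thus at most $K\beta L'$, for every $k$.

\smallskip\noindent\emph{Step 2: the number of pieces.}
Let $V:=\sigma^2+\beta a+\beta^2L'$, and let $k$ be the least positive integer with $2^k\ge V/(\beta^2L')$. Then $2^k\le2V/(\beta^2L')$. We have $V\ge\beta a$, $V\ge\sigma\beta\sqrt{L'}$ and $k^2\le5\cdot2^{k/2}$. These give
\begin{equation}\label{eq:k}
2^{-k}a\le\beta L',\qquad 2^{-k}\sigma\le\beta\sqrt{L'},\qquad k^2\beta^2L'\le8\beta\sqrt{VL'} .
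\end{equation}
By Corollary~\ref{cor:rough}, \eqref{eq:decay} and \eqref{eq:k}, with probability at least $1-\delta/16$,
\begin{equation}\label{eq:rem}
\|S_T(Q^kg)\|\le K\big(2^{-k}a+2^{-k}\sigma\sqrt{L'}+\tau\kappa L'\big)\le K\beta L' .
\end{equation}

\smallskip\noindent\emph{Step 3: the main part.}
From $\Gamma\preceq A$, \eqref{eq:seminorm}, \eqref{eq:decay} and \eqref{eq:k},
\[
\sqrt{T\Tr\Gamma(G)}\le a+\sqrt2\,\beta L',\qquad \sqrt{T\|\Gamma(G)\|}\le\sigma+\beta\sqrt{2L'} .
\]
Put $\bar\sigma:=\sqrt{\sigma^2+K_1\beta a}$. Since $\sigma\le a$, $L'\ge1$ and $K_1\ge1$, we have $\sqrt V\le\min\{a,\bar\sigma\}+\beta\sqrt{L'}$. The last bound in \eqref{eq:k} then gives
\begin{align*}
w_1&\le(a+\sqrt2\,\beta L')^2+K\big(\beta a\sqrt{L'}+\beta^2L'\big)\le(a+K\beta L')^2,\\
w_\infty&\le\bar\sigma^2+K\big(\beta\bar\sigma\sqrt{L'}+\beta^2L'\big)\le\big(\bar\sigma+K\beta\sqrt{L'}\big)^2 .
\end{align*}
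Combine Proposition~\ref{prop:blocks} with \eqref{eq:rem}, and use $L\le L'$. With probability at least $1-\delta$,
\[
\|S_T(g)\|\le a+\sqrt{2L}\,\bar\sigma+K\beta L' .
\]
Divide by $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\nu=\pi$, $L'=L$ and $\tau=\trel$. If $U\le\kappa\tau$, then $b=\sqrt{\kappa U\tau}$ and $b_U\le2b$, so Theorem~\ref{thm:general}(i) gives the first claim. Otherwise $b=\kappa\tau$. We then use Theorem~\ref{thm:general}(ii) with $A=\Gamma$, which is admissible by Proposition~\ref{prop:cov}. Finally, \eqref{eq:eps} follows from $\sqrt{x+y}\le\sqrt x+\sqrt y$ and $\sqrt{2xy}\le\varepsilon x+y/(2\varepsilon)$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\cX=\{-1,0,1\}$, $\pi(\pm1)=e^{-\ell}/2$ and $\phi(x)=x$. Let $P'$ be the kernel that fixes $0$ and changes the sign of $\pm1$ with probability $1/(2s)$. It is reversible, with eigenvalues $1$, $1$ and $\theta=1-1/s$. Set
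\[
P:=(1-1/n)P'+\Pi/n .
\]
Then $\trel=n$ and $P\phi=\vartheta\phi$, where $\vartheta:=(1-1/n)\theta\in[0,\theta]$. So \eqref{eq:relax} holds with $C=1$, and $\Gamma=e^{-\ell}(1+\vartheta)/(1-\vartheta)\le2se^{-\ell}$.

Run the chain by choosing between $P'$ and $\Pi$ independently at each step. Let $E$ be the event that $X_0\ne0$ and the first $T-1$ steps use $P'$. Then
\[
\PP_\pi(E)\ge e^{-\ell}(1-1/n)^{\ell n}\ge(4e)^{-\ell}.
\]
All further expectations are conditional on $E$. For $t<T$ we can write $X_t=X_0\xi_1\cdots\xi_t$ with independent signs, where $X_0$ is uniform and $\E\xi_i=\theta\ge0$. Every monomial in the $X_t$ therefore has nonnegative mean.

Split $S_T(\phi)$ into $\ell$ consecutive block sums $B_1,\dots,B_\ell$ of length $n$. The squares $B_i^2$ depend on disjoint sets of the $\xi_t$, so they are independent. Since $\theta^j\ge1-j/s$,
\[
\E B_i^2\ge\sum_{0\le j\le s/2}(n-j)\theta^j\ge ns/8 .
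\]
Keeping one term of the multinomial expansion gives
\[
\E S_T(\phi)^{2\ell}\ge\frac{(2\ell)!}{2^\ell}\Big(\frac{ns}8\Big)^\ell\ge\Big(\frac{\ell\sqrt{ns}}{2e}\Big)^{2\ell}.
\]
The conditional chain is a stationary two-state chain with relaxation time $s\le n$. Theorem~\ref{thm:moment} with $p=4\ell$ gives $\E S_T(\phi)^{4\ell}\le(K\ell\sqrt{ns})^{4\ell}$. The Paley--Zygmund inequality, applied to $S_T(\phi)^{2\ell}$, yields
\[
\PP_\pi\Big\{|S_T(\phi)|\ge\frac{\ell\sqrt{ns}}{4e}\ \Big|\ E\Big\}\ge\frac14(2eK)^{-4\ell}.
\]
Multiply by $\PP_\pi(E)$.
\end{proof}

\subsection{The learning bound}

\begin{proof}[Proof of Theorem~\ref{thm:krr}]
Set $\phi_\lambda:=\Sigma_\lambda^{-1/2}\phi$, $\Phi_\lambda:=\phi_\lambda\otimes\phi_\lambda$ and $\Delta:=(\wh\mu_T-\pi)(\Phi_\lambda)$. Define
\[
Y:=\sum_{t=0}^{T-1}\big(X_{t+1}-f_\star(X_t)\big)\phi_\lambda(X_t),\qquad W:=\sigma_\star^2T\,\wh\mu_T(\Phi_\lambda).
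\]
As in \citet{kbvr}, the definition of $\wh w_\lambda$ gives
\[
\Sigma_\lambda^{1/2}(\wh w_\lambda-w_\star)=(I+\Delta)^{-1}\big(Y/T-\lambda\Sigma_\lambda^{-1/2}w_\star\big).
\]
By the spectral theorem, $\lambda\|\Sigma_\lambda^{-1/2}w_\star\|\le\lambda^r\|g_\star\|$. Also $\|\wh f_\lambda-f_\star\|_2=\|\Sigma^{1/2}(\wh w_\lambda-w_\star)\|$. On the event $\|\Delta\|\le1/2$, therefore,
\begin{equation}\label{eq:krr}
\|\wh f_\lambda-f_\star\|_2\le2\lambda^r\|g_\star\|+2\|Y\|/T .
\end{equation}

Let $H:=\kappa_0^2/\lambda$ and $\cN:=\cN(\lambda)$. Then $\|\Phi_\lambda\|_\HS=\Tr\Phi_\lambda\le H$ and $\pi(\|\Phi_\lambda\|_\HS^2)\le H\cN$. Since $\pi(\Phi_\lambda)\preceq I$, every Hilbert--Schmidt operator $B$ satisfies
\[
\pi\big(\la\phi_\lambda,B\phi_\lambda\ra^2\big)\le H\,\pi\big(\|B\phi_\lambda\|^2\big)\le H\|B\|_\HS^2 .
\]
Apply Corollary~\ref{cor:rough} to the centered versions of $\Phi_\lambda$ and $\Tr\Phi_\lambda$. With probability at least $1-\delta/8$,
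\[
\|\Delta\|_\HS\le K\sqrt{\frac{\tau H(\cN+L')}{T}}+\frac{K\tau HL'}{T},\qquad
\Tr\Delta\le K\sqrt{\frac{\tau H\cN L'}{T}}+\frac{K\tau HL'}{T}.
\]
If the constant in \eqref{eq:burn} is large enough, these give $\|\Delta\|\le1/2$ and $\Tr\Delta\le(\sqrt\cN+1)/2\le\cN+1$. Then
\[
\|W\|\le\tfrac32\sigma_\star^2T,\qquad \Tr W\le\sigma_\star^2T(2\cN+1).
\]
By Assumption~\ref{ass:learn}(i) and successive conditioning, $(Y,W)$ satisfies \eqref{eq:pair}. Outside a further event of probability at most $\delta/4$, Lemma~\ref{lem:mix} gives $\|Y\|\le\sigma_\star\sqrt T(\sqrt{2\cN+1}+\sqrt{3L})$. Substituting into \eqref{eq:krr} completes the proof.
\end{proof}

\end{document}
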